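\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dep}{depth}

\begin{document}

\title[The expected time of the Bellmore--Malone algorithm]
{The Bellmore--Malone algorithm does not run in polynomial expected time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Subtour elimination solves the asymmetric traveling salesman problem
by branch and bound, with the assignment problem as the relaxation.
In 1971 Bellmore and Malone argued that this takes polynomial expected
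time on random instances. A gap in their argument was found in 1978,
and the claim has remained undecided. We show that it is false, both
for their branching rule and for the earlier rule of Eastman and
Shapiro. With $n$ cities and independent uniform or exponential costs,
the expected number of nodes in the search tree is at least
$n^{c\log\log n}$. This holds for every order of search and every way
of choosing the subtour on which to branch.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

An instance of the \emph{asymmetric traveling salesman problem}
consists of $n$ cities and a cost for each arc $(v,w)$ with $v\ne w$.
The cost of a permutation $\sigma$ without fixed points is the total
cost of the arcs $(v,\sigma(v))$. A permutation with a single cycle
is a \emph{tour}, and the problem is to find a cheapest tour. The
cycles of any other permutation are called \emph{subtours}.

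A \emph{subtour elimination algorithm} builds a search tree. Each node
carries a set of prohibited arcs, which is empty at the root. The
\emph{solution} of a node is a cheapest permutation without fixed
points that uses no prohibited arc. It is found by solving an
assignment problem. A node may be discarded if it has no solution, or
if its solution costs at least as much as some tour. At every other
node the algorithm \emph{branches}. It chooses a subtour $S$ of the
solution, traditionally a shortest one, and creates one child for each
city $v\in S$. The child inherits the prohibitions of its parent and
receives new ones by one of the following rules.
\begin{itemize}
\item[(ES)] The rule of Eastman \cite{Ea} and Shapiro \cite{Sh}
prohibits the arc of the subtour that starts at $v$.
\item[(BM)] The rule of Bellmore and Malone \cite{BM} prohibits all
arcs $(v,w)$ with $w\in S$.
\end{itemize}
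Both rules are described in the survey \cite{BT}. Let $B_n$ be the
number of nodes at which the algorithm branches. Our result is the
following.

\begin{Thm}\label{T:main}
There is a constant $c>0$ such that the following holds for all large
$n$. Let the arc costs be independent, and either all uniform on
$[0,1]$ or all exponential with mean $1$. Then every subtour
elimination algorithm with rule {\rm(ES)} or {\rm(BM)} satisfies
\[
\E B_n\ \ge\ n^{c\log\log n}.
\]
\end{Thm}

The order in which nodes are treated and the choice of subtours are
arbitrary. They may depend on the whole instance and on the history
of the search. The algorithm may even be given an optimal tour in
advance. In particular, the claim of \cite{BM} that the expected
running time is polynomial fails for these two rules.

Both rules allow a permutation to be feasible for several children of
a node. There are variants that partition the feasible set instead,
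and the theorem does not cover them. We return to this in
Section~\ref{S:remarks}.

\subsection{Outline of the proof}

The theorem comes from rare instances on which many children of a
node have the same solution. An optimal assignment can typically be
changed along a cycle of about $\sqrt n$ rows at an extra cost of
order $n^{-3/2}$. If $m$ of these rows lead out of the chosen subtour,
then the changed assignment is the solution of $m$ children. The
number $m$ behaves like the length of the shortest cycle of a random
permutation of $\sqrt n$ points. It is usually bounded, but its mean
has order $\log n$. We collect this factor $k$ times in succession,
where $k$ is a small multiple of $\log n$.

In Section~\ref{S:skeleton} we condition on optimal dual variables and
on the tree of tight entries. The other entries then remain
independent, and the tree is the image of a random mapping with
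independent values. In Section~\ref{S:shape} we use the mapping to
find many long paths in disjoint branches of the tree. In
Section~\ref{S:cheap} we close $k$ such paths by cheap entries and
control all the other cheap assignments. Summed over the choices of
paths, this costs a factor of order $(\log n)^{-3/4}$ per path.
Section~\ref{S:children} uses the random labelling of the cities to
gain a factor of order $\log n$ per path, and to show that no cheap
tour stops the search. The estimates are combined in
Section~\ref{S:proof}.

\subsection{Background}

The solution at the root is a tour with probability about $e/n$.
Bellmore and Malone \cite{BM} applied such an estimate at every node
to obtain a polynomial bound on the expected work. Lenstra and Rinnooy
Kan \cite{LR} observed that this ignores the conditioning on earlier
nodes. The question was examined again by Zhang \cite{Zh}.

Karp \cite{Ka} showed that an optimal assignment can be patched into
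a nearly optimal tour. Frieze and Sorkin \cite{FS} sharpened this and
obtained an exact algorithm that runs in time $\exp(n^{1/2+o(1)})$ with
high probability. Recently D'Ambrosio \cite{DA} gave an exact
algorithm with polynomial expected time. It uses assignment bounds
with different branching rules, and \cite{DA} records the expected
time of the algorithms of Bellmore and Malone as open. An earlier
preprint of Frieze \cite{Fr} announced a stretched exponential lower
bound for all branch and bound algorithms based on assignment bounds.
A bound of that generality conflicts with \cite{DA}, and we do not
use it.

Conditioning on the zeros of a reduced cost matrix is a basic step in
the exact theory of the random assignment problem, see for instance
\cite{LW}. The law of the dual variables and the tree in
Section~\ref{S:skeleton} appears in \cite[Section 5.2]{DA}, and the
law of the gaps between the column variables is due to Nair,
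Prabhakar and Sharma \cite{NPS}. We include a short derivation, based
on a version of Joyal's bijection \cite{Jo}, because we need the
random mapping that it supplies. Separating the costs from the labels
of the cities is a device that goes back at least to \cite{Ka}. The
logarithmic mean of the shortest cycle was found by Shepp and Lloyd
\cite{SL}.

\section{Preliminaries}\label{S:prel}

\subsection{Conventions}

Throughout, $n$ is large and $V=\{1,\dots,n\}$. The letters $c$ and
$C$ denote positive absolute constants that may change from line to
line. A probability is \emph{negligible} if it is at most
$\exp(-n^c)$. We write $y^+=\max(y,0)$ and put
\[
\ell=\big\lfloor n^{1/2}(\log n)^{-3/4}\big\rfloor,\qquad
t=\lceil n^{1/10}\rceil,\qquad k=\lfloor\varepsilon\log n\rfloor .
\]
The constant $\varepsilon\in(0,1/50]$ is fixed in
Section~\ref{S:shape}.

We generate the instance from an $n$ by $n$ matrix $M$ of independent
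costs, whose rows are the cities, and an independent uniform bijection
$q$ from the columns to the cities. The arc $(x,q(j))$ gets the cost
$M_{xj}$. The entries with $q(j)=x$ are not seen by the algorithm. We
use them to give a cost to permutations with fixed points.

\subsection{Permutations}

Permutations are composed from right to left. We write $\cyc(\sigma)$
for the number of cycles of $\sigma$ and $\sh(\sigma)$ for the length
of a shortest one. For a set $Y$, let $\sigma_Y$ be the first return
map of $\sigma$ to $Y$. Its cycles correspond to the cycles of
$\sigma$ that meet $Y$. If $G$ fixes every point outside $Y$, then
\begin{equation}\label{eq:return}
(\sigma G)_Y=\sigma_Y G .
\end{equation}

The next lemma is a standard character computation. The integral in
its proof is due to Boccara \cite{Bo}, and estimates like (b) are used
by Chmutov and Pittel \cite{CP}.

\begin{Lemma}\label{L:product}
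Let $\rho$ be a fixed permutation of $N$ points, and let $G$ be a
uniform $N$-cycle on these points.
\begin{enumerate}
\item[(a)] The probability that $\rho G$ is an $N$-cycle is at most
$2\cyc(\rho)/N$.
\item[(b)] Let $\mathcal K$ be a conjugacy class of sign
$(-1)^{N-1}\sgn\rho$. Suppose that neither $\rho$ nor the members of
$\mathcal K$ have a cycle shorter than $N^{3/5}$. Then, uniformly as
$N\to\infty$,
\[
\P(\rho G\in\mathcal K)=(2+o(1))\,|\mathcal K|/N!\,.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\chi_i$, for $0\le i<N$, be the character of the $i$th exterior
power of the standard representation. We use the following facts, see
\cite[Chapter 7]{St}. The character $\chi_i$ is irreducible of degree
$\binom{N-1}{i}$ and equals $(-1)^i$ on $N$-cycles, and all other
irreducible characters vanish there. Also
$\chi_{N-1-i}=\sgn\cdot\chi_i$, and if $\rho$ has cycle lengths
$\mu_1,\mu_2,\dots$, then
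\begin{equation}\label{eq:hook}
\sum_i\chi_i(\rho)y^i=\frac1{1+y}\prod_r\big(1-(-y)^{\mu_r}\big).
\end{equation}
Hence for every class $\mathcal K$, the formula of Frobenius reads
\begin{equation}\label{eq:frob}
\P(\rho G\in\mathcal K)=\frac{|\mathcal K|}{N!}\sum_{i=0}^{N-1}
(-1)^i\frac{\chi_i(\rho)\chi_i(\mathcal K)}{\binom{N-1}{i}} .
\end{equation}

For the class of $N$-cycles, the beta integral and \eqref{eq:hook}
turn \eqref{eq:frob} into
\[
\int_0^1\sum_i\chi_i(\rho)x^i(1-x)^{N-1-i}\,dx
=\int_0^1\prod_r\big((1-x)^{\mu_r}-(-x)^{\mu_r}\big)\,dx .
\]
The $r$th factor has absolute value at most
$(1-x)^{\mu_r}+x^{\mu_r}\le1$. Keeping only the factor of a longest
cycle gives the bound $2/(1+\max_r\mu_r)$, and (a) follows.

For (b), let $m=\lceil N^{3/5}\rceil$. By \eqref{eq:hook},
$\chi_i(\rho)=\chi_i(\mathcal K)=(-1)^i$ for $i<m$. So the first $m$
terms of the sum in \eqref{eq:frob} add up to $1+O(1/N)$. By the
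assumption on signs, the last $m$ terms have the same sum. Formula
\eqref{eq:hook} also bounds $|\chi_i(\rho)|$ and $|\chi_i(\mathcal K)|$
by $2^{N/m}$. The remaining terms therefore contribute at most
$N4^{N/m}2^{-m}=o(1)$.
\end{proof}

\begin{Lemma}\label{L:noshort}
Let $N\ge3m$. With probability at least $1/(6m)$, a uniform permutation
of $N$ points has an even number of cycles, all of length at least $m$.
\end{Lemma}

\begin{proof}
Let $e_j$ be this probability for $j$ points, and let $o_j$ be the
corresponding probability with an odd number of cycles. Thus $e_0=1$
and $o_0=0$. Put $\bar e_j=\sum_{i\le j}e_i$ and
$\bar o_j=\sum_{i\le j}o_i$. The length of the cycle through a given
point is uniform, so $je_j=\bar o_{j-m}$ and $jo_j=\bar e_{j-m}$ for
$j\ge m$.

We claim that $\bar e_j,\bar o_j\ge(j+m)/(6m)$ for $j\ge2m$. For
$2m\le j<3m$ this holds because $\bar e_j\ge1$ and
$\bar o_j\ge\sum_{i=m}^{2m}1/i>2/3$. For $j\ge3m$, the claim for $j-m$
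gives $e_j,o_j\ge1/(6m)$. This completes the induction and proves the
lemma.
\end{proof}

\section{The tree of tight entries}\label{S:skeleton}

For a rooted tree $T$ on $V$, let $\pa(v)$ be the parent of $v$, the
root being its own parent. A vertex counts as its own ancestor and
descendant, and $T_v$ is the set of descendants of $v$. A pair $(v,w)$
is \emph{tight} if $w\in\{v,\pa(v)\}$. Every other pair is a
\emph{chord}, with \emph{tail} $v$ and \emph{head} $w$.

\begin{Def}
A \emph{skeleton} of $M$ consists of a numbering of the columns by
$V$, a rooted tree $T$ on $V$, a bijection $x$ from $V$ to the rows
that sends the root to the last row, and real numbers
$0=d_1<\dots<d_n$ and $u_1,\dots,u_n$. With $\theta_{vw}=u_v-d_w$, we
require that the \emph{slack}
\[
s(v,w)=M_{x(v),w}-\theta_{vw}
\]
is zero on tight pairs and positive on chords.
\end{Def}

A matrix has at most one skeleton. Indeed, each row except the last is
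tight at the two ends of an edge of $T$. Given a column $j$, assign
each of these rows to the end farther from $j$. This matching has zero
slack, so it is a cheapest matching of the first $n-1$ rows that
avoids $j$. Its cost is $d_j$ plus a number that does not depend on
$j$. Hence $M$ determines $d$ and the numbering. The row minima of
$M_{yw}+d_w$ then determine the rest.

The $2n-1$ tight entries form a spanning tree on the rows and columns.
So the linear map from $(d_2,\dots,d_n,u_1,\dots,u_n)$ to these entries
has determinant $\pm1$. Let $\xi$ be a single cost, with density
$\varphi$. For each choice of numbering, tree and bijection, the
density of $(d,u)$ is therefore
\begin{equation}\label{eq:density}
\prod_{(v,w)\text{ tight}}\varphi(\theta_{vw})
\prod_{(v,w)\text{ chord}}\P(\xi>\theta_{vw}).
\end{equation}
Given the skeleton, the entries on the chords are independent, and the
entry on $(v,w)$ is distributed as $\xi$ conditioned on
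$\xi>\theta_{vw}$.

We now compute the law of the skeleton for exponential costs. Put
\[
F(y)=\exp\Big(-\sum_w(y-d_w)^+\Big),\qquad \beta_i=F(d_i),\qquad
p(i,j)=\frac1{\beta_i}\int_{d_{\max(i,j)}}^\infty F(y)\,dy .
\]
Then $1=\beta_1>\dots>\beta_n$, and we set $\beta_{n+1}=0$ and
$d_{n+1}=\infty$. Since $F'=-mF$ between $d_m$ and $d_{m+1}$,
\[
p(i,j)=\sum_{m\ge\max(i,j)}\frac{\beta_m-\beta_{m+1}}{m\beta_i}.
\]
Thus $p(i,\cdot)$ is a probability distribution on $V$. It is obtained
by drawing an integer $J_i\ge i$ with $\P(J_i\ge m)=\beta_m/\beta_i$
for $m\ge i$, and then a uniform element of $\{1,\dots,J_i\}$.

\begin{Lemma}\label{L:joyal}
There is a bijection $f\mapsto(T(f),v_0)$ from the mappings $V\to V$
to the pairs of a rooted tree on $V$ and a vertex, with the following
properties. The cyclic points of $f$ are the ancestors of $v_0$, every
other vertex has $\pa(v)=f(v)$, and
\[
\prod_vp(v,f(v))=\prod_vp(v,\pa(v)).
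\]
\end{Lemma}

\begin{proof}
Write each cycle of $f$ starting from its least element, and list the
cycles in decreasing order of their least elements. Make the resulting
word a path that leads from its first letter $v_0$ up to its last
letter, the root. Put $\pa(v)=f(v)$ at all other vertices. We recover
$f$ by cutting the word before each left-to-right minimum, so this is
a bijection.

If $\pa(v)\ne f(v)$, then $v$ is the last letter of its cycle, and
both $f(v)$ and $\pa(v)$ are at most $v$. Since $p(v,\cdot)$ is
constant on $\{1,\dots,v\}$, the two products agree.
\end{proof}

\begin{Thm}\label{T:law}
For exponential costs, a skeleton exists almost surely. The gaps
$d_{l+1}-d_l$ are independent and exponential with rates $l(n-l)$.
Given $d$, the tree is distributed as $T(f)$, where the values $f(v)$
are independent with laws $p(v,\cdot)$. Given $d$ and $T$, the density
of $u_v$ is proportional to $F$ on $[d_{\max(v,\pa(v))},\infty)$.
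\end{Thm}

\begin{proof}
The density \eqref{eq:density} equals
$\prod_vF(u_v)\one\{u_v\ge d_{\max(v,\pa(v))}\}$. Integration over $u$
gives $\prod_v\beta_v\,p(v,\pa(v))$. By Lemma~\ref{L:joyal}, the sum
of $\prod_vp(v,\pa(v))$ over all rooted trees is $1/n$. There are $n!$
numberings and $(n-1)!$ bijections $x$, so $d$ has density
\[
(n-1)!^2\prod_v\beta_v=\prod_{l=1}^{n-1}l(n-l)\,
e^{-l(n-l)(d_{l+1}-d_l)} .
\]
This has total mass $1$, and all the statements follow.
\end{proof}

\section{The shape of the tree}\label{S:shape}

\begin{Def}\label{D:admissible}
A path $b=v_0,v_1,\dots,v_i=a$ of distinct vertices with
$v_{r+1}=\pa(v_r)$ is \emph{admissible} if
\begin{enumerate}
\item $i$ is even, $\ell/2\le i\le\ell$, and $b<a$;
\item $|T_a|\le n/\log n$;
\item at most $n^{7/10}$ vertices $w$ have one of
$w,\pa(w),\dots,\pa^{t-1}(w)$ on the path.
\end{enumerate}
We call $b$ the \emph{bottom} and $a$ the \emph{top} of the path.
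\end{Def}

\begin{Thm}\label{T:good}
There are constants $\delta>0$ and $A\ge1$ such that, for both cost
distributions, with probability at least $n^{-C}$ the matrix has a
skeleton with the following properties.
\begin{enumerate}
\item[(G1)] $\sum_v(\dep(v)+1)\le An^{3/2}$.
\item[(G2)] There are at least $\delta n\ell$ admissible paths.
\item[(G3)] $\max_{v,w}\theta_{vw}\le A(\log n)/n$ and
$\sum_{v,w}\theta_{vw}^+\le4n$.
\end{enumerate}
\end{Thm}

We call such a skeleton \emph{good}. The proof begins with bounds on
$p$. Let $h=\lfloor n/2\rfloor$.

\begin{Lemma}\label{L:kernel}
For exponential costs, with probability at least $1/2$ the vector $d$
has the following property. There are numbers $\alpha_j$ with
$\sum_j\alpha_j^2\le100/n$ such that for all $i$ and $j$,
\[
\frac{e^{-4}}{n}\,\one\{j\le h\}\ \le\ p(i,j)\ \le\ \alpha_j .
\]
\end{Lemma}

\begin{proof}
Each $J_i$ is stochastically at least $J_1$. Hence
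$p(i,j)\ge\beta_h/n$ for $j\le h$, and $p(i,j)$ is at most
\[
\alpha_j:=\E\Big[\frac1{\max(J_1,j)}\,\Big|\,d\Big]
=\frac1n+\sum_{m=j}^{n-1}\frac{1-\beta_{m+1}}{m(m+1)} .
\]
By Theorem~\ref{T:law},
$-\log\beta_{m+1}=\sum_{l\le m}l(d_{l+1}-d_l)$ is a sum of exponential
variables with means $1/(n-l)$. In particular $\E(-\log\beta_h)\le1$,
so $\beta_h\ge e^{-4}$ with probability at least $3/4$.

Since $1-\beta\le\min(1,-\log\beta)$, the $L^2$ norm of
$1-\beta_{m+1}$ is at most $3m/n$. So the $L^2$ norm of $\alpha_j$ is
at most $(1+3\log(n/j))/n$, and
\[
\E\sum_j\alpha_j^2\le\frac1n\int_0^1(1-3\log y)^2\,dy=\frac{25}n .
\]
Markov's inequality finishes the proof.
\end{proof}

\begin{Lemma}\label{L:mapping}
Fix $d$ as in Lemma~\ref{L:kernel}, and let $f$ be the random mapping
of Theorem~\ref{T:law}. In $T(f)$, the expected value of
$\sum_v(\dep(v)+1)$ is $O(n^{3/2})$, and the expected number of
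admissible paths is at least $cn\ell$.
\end{Lemma}

\begin{proof}
Write $\alpha(U)=\sum_{j\in U}\alpha_j$, so that $\alpha(V)\le10$. We
reveal the values of $f$ one at a time. Whatever has been revealed so
far, the next value falls in a given set $U$ with probability at most
$\alpha(U)$, and its expected $\alpha$-weight is at most $100/n$. By
the lower bound on $p$, we can generate the values so that each is,
with probability $\kappa=e^{-4}h/n$, a new uniform draw from
$\{1,\dots,h\}$.

Let $O_K$ be the union of the forward orbits of $K$ vertices chosen
independently of $f$, where $1\le K\le\lceil\log n\rceil$. Follow the
orbits in turn, each until it reaches a vertex already visited. This
reveals $|O_K|$ values. A uniform draw that repeats an earlier one ends
the current orbit, so we have finished by the $K$th repetition. If we
have not finished after $\lceil\sqrt{Kh}\rceil$ draws, then each
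further draw is a repetition with probability at least
$\frac12\sqrt{K/h}$. The expected number of draws is $\kappa\E|O_K|$,
and so
\begin{equation}\label{eq:orbits}
\E|O_K|=O(\sqrt{Kn}).
\end{equation}
In the same way, given an initial part of one orbit, the expected
number of values still to be revealed on it is $O(\sqrt n)$.

It follows that a vertex $v$ is cyclic with probability
$O(\alpha_v\sqrt n)$, so the expected number of cyclic points is
$O(\sqrt n)$. In $T(f)$, the number $\dep(v)+1$ is at most the size of
the orbit of $v$ plus the number of cyclic points. This proves the
first statement.

Fix an even $i\in[\ell/2,\ell]$. Let $b$ be a uniform vertex, and put
$a=f^i(b)$ and $P=\{b,f(b),\dots,a\}$. Then $\E\alpha(P)=O(\ell/n)$.
We estimate four probabilities.

If $a$ is cyclic, then the value that ends the orbit of $b$ falls in
the part of $P$ that has already been visited. This has probability at
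most $(\ell+O(\sqrt n))\,\E\alpha(P)=o(1)$.

Next take $K=\lceil\log n\rceil$, and start the orbits of $O_K$ at
independent uniform vertices. By \eqref{eq:orbits},
$\E\alpha(O_K)=O(\sqrt{K/n})$. Revealing $O_K$ before the orbit of $b$
gives
\[
\P(a\in O_K)\le\E|O_K|/n+\ell\,\E\alpha(O_K)=O\big((\log n)^{-1/4}\big).
\]
Given $f$ and $b$, if more than $n/\log n$ vertices have $a$ in their
orbit, then $a\in O_K$ with probability at least $1-1/e$. So this
happens with probability $o(1)$.

Third, let $w$ be another uniform vertex. Revealing $P$ first, we see
that one of $w,f(w),\dots,f^{t-1}(w)$ lies in $P$ with probability at
most $(\ell+1)/n+t\,\E\alpha(P)=O(n^{-2/5})$. Hence there are more
than $n^{7/10}$ such vertices $w$ with probability $o(1)$.

Finally, with probability $1/4-o(1)$ we have $b\le h/2$ and the
vertices $b,\dots,f^{i-1}(b)$ are distinct. Given this, $a>h/2$ with
probability at least $\kappa/2$.

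If $a$ is not cyclic, then $T_a$ consists of the vertices whose orbit
contains $a$, and $\pa=f$ on $T_a$. So $P$ is an admissible path with
probability at least $\kappa/8-o(1)$. We sum over $b$ and $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:good}]
Suppose first that the costs are exponential. There are never more
than $n\ell$ admissible paths. By Lemma~\ref{L:mapping}, we can
therefore choose $\delta$ so that, given any $d$ as in
Lemma~\ref{L:kernel}, (G2) holds with probability at least $\delta$.
If $A$ is large, (G1) fails with conditional probability at most
$\delta/2$. So (G1) and (G2) hold with probability at least $\delta/4$.

We have $\theta_{vw}\le u_v$. Theorem~\ref{T:law} gives
$\E d_n=O((\log n)/n)$ and $\P(u_v>d_n+y)\le e^{-ny}$. Hence the first
part of (G3) fails with probability at most $\delta/16$ if $A$ is
large. Put $\Lambda=\sum_{v,w}\theta_{vw}^+$. The density
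\eqref{eq:density} is $e^{-\Lambda}$ on a cone of dimension $2n-1$, and
$\Lambda$ is homogeneous of degree one. Scaling gives
$\E e^{\Lambda/2}=2^{2n-1}$, so $\P(\Lambda>4n)=o(1)$. The skeleton is
thus good with probability at least $\delta/8$.

For $0\le y\le1/2$ we have $1-y\ge e^{-y-y^2}$. At a good skeleton,
the density \eqref{eq:density} for uniform costs is therefore at least
\[
\prod_{v,w}(1-\theta_{vw}^+)\ \ge\
e^{-\Lambda}\exp\big(-\Lambda\max_{v,w}\theta^+_{vw}\big)
\ \ge\ n^{-4A}e^{-\Lambda}.
\]
This proves the theorem for uniform costs.
\end{proof}

We now fix $\varepsilon=\min(1/50,\delta/2)$. A \emph{system} is a
sequence of $k$ admissible paths whose tops $a_1,\dots,a_k$ have
pairwise disjoint sets $T_{a_j}$.

\begin{Lemma}\label{L:systems}
A good skeleton has at least $(\delta n\ell/2)^k$ systems.
\end{Lemma}

\begin{proof}
Choose the paths one at a time. For a top $a$ already chosen, let $U$
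be the largest set of the form $T_v$ that contains $a$ and has at most
$n/\log n$ elements. If another admissible path has a top $a'$ with
$T_{a'}\cap T_a\ne\emptyset$, then $T_{a'}\subseteq U$, and its bottom
lies in $U$. So each choice excludes at most $\ell n/\log n$ paths.
All the choices together exclude at most
$\varepsilon n\ell\le\delta n\ell/2$.
\end{proof}

\section{Combinatorics of the cheap assignments}\label{S:cheap}

In this section we fix a good skeleton and a system, and probabilities
are conditional on the skeleton. A permutation $D$ of $V$ describes
the assignment of row $x(v)$ to column $D(v)$. Its cost exceeds that
of the identity by
\[
s(D)=\sum_vs(v,D(v)).
\]
The chords of $D$ determine $D$. From the head of each chord, $D$
climbs the tree until it meets the tail of a chord, and it fixes all
vertices not visited in this way.

Let the $j$th path of the system have vertex set $Y_j$, bottom $b_j$
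and top $a_j$, and put $R=Y_1\cup\dots\cup Y_k$. We call the chords
$e_j=(a_j,b_j)$ \emph{special}, and all other chords \emph{ordinary}.
Let $G_j$ be the cycle on $Y_j$ that climbs the path and returns by
$e_j$. It has odd length, and so it is an even permutation. The
permutations with no ordinary chord are exactly the products of some
of the $G_j$. Put $D_j=G_1\cdots G_j$ and
\[
\eta=\frac1{60An^{3/2}} .
\]
A \emph{free run} of $D$ is a sequence of $t$ distinct vertices
$y_1,\dots,y_t$ outside $R$ with $D(y_i)=y_{i+1}$ for $i<t$.

\begin{Thm}\label{T:cheap}
With probability at least $\frac12(\eta/2)^k$, all of the following
hold.
\begin{enumerate}
\item[(C1)] $s(D_k)\le k\eta$.
\item[(C2)] For $0\le j\le k$, the permutation $D_j$ is the unique
cheapest one that moves some vertex in each of $Y_1,\dots,Y_j$.
\item[(C3)] At most $(2e)^k$ permutations $D$ have an ordinary chord
and satisfy $s(D)\le k\eta$. Each of them has a free run.
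\end{enumerate}
\end{Thm}

\begin{proof}
The slacks of the chords are independent and positive. By (G3), their
densities are at most $2$. Since $b_j<a_j$, we have
$\theta_{a_jb_j}\ge\theta_{a_ja_j}\ge0$. So $s(e_j)$ is either uniform
on $[0,1-\theta_{a_jb_j}]$ or exponential with mean $1$. Hence, with
probability at least $(\eta/2)^k$,
\begin{equation}\label{eq:special}
s(e_j)\le\eta\qquad\text{for all }j.
\end{equation}
This gives (C1). We next find an event of probability at least $1/2$
that depends only on the ordinary chords.

Let $w$ be the head of an ordinary chord of $D$. Follow $D$ from $w$
to the first tail $y$ of an ordinary chord, possibly $w$ itself. We
call $(w,y)$ a \emph{link} of $D$. If no special chord is used on the
way, then $y$ is an ancestor of $w$. If $e_j$ is used, then
$w\in T_{a_j}$, and we continue from $b_j$ and must stop before
reaching $a_j$ again. In that case $y\in Y_j$. By (G1), the number of
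pairs that can occur as links is at most
\[
An^{3/2}+n(\ell+1)\le L:=2An^{3/2}.
\]
A set of $m$ ordinary chords of a permutation is specified by its $m$
links and a bijection from the tails to the heads. So the family
$\mathcal X_m$ of the $m$-sets that occur as the set of all ordinary
chords of a permutation has at most $(L^m/m!)\,m!=L^m$ members. Let
$s(X)$ be the total slack of $X$, and put
\[
Z=\sum_{m\ge1}\ \sum_{X\in\mathcal X_m}e^{m-s(X)/\eta}.
\]
Then $\E Z\le\sum_{m\ge1}(2e\eta L)^m\le1/4$. So $Z<1$ with
probability at least $3/4$. In that case $s(X)>|X|\eta$ for every $X$
in the sum, and at most $e^k$ of them have $s(X)\le k\eta$.

Call a link $(w,y)$ \emph{bad} if one of
$w,\pa(w),\dots,\pa^{t-1}(w)$ equals $y$ or lies in $R$. If a link of
$D$ is not bad, these $t$ vertices form a free run of $D$. By (G1),
every depth is $O(n^{3/4})$. By Definition~\ref{D:admissible}(3), the
number of bad links is therefore at most
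\[
nt+kn^{7/10}\cdot O(n^{3/4})\le n^{1.46}.
\]
At most $n^{1.46m}$ members of $\mathcal X_m$ come from a permutation
whose links are all bad. Each has slack at most $k\eta$ with
probability at most $(2k\eta)^m$. Summing over $m$, the probability
that one of them does is $o(1)$.

Suppose now that none does, that $Z<1$, and that \eqref{eq:special}
holds. By independence this has probability at least
$\frac12(\eta/2)^k$. There are $2^k$ sets of special chords, so (C3)
follows.

For (C2), let $D$ move a vertex of $Y_i$ for each $i\le j$. Going
backwards along $D$ from that vertex, we descend the tree until we
reach the head of a chord. So $D$ has a chord with head in $T_{a_i}$,
and this chord is either $e_i$ or ordinary. The sets $T_{a_i}$ are
disjoint. Hence, if $D$ has $m$ ordinary chords, it omits at most $m$
of $e_1,\dots,e_j$. If $m\ge1$, the ordinary chords have total slack
more than $m\eta$, and the omitted ones at most $m\eta$. Thus
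$s(D)>s(D_j)$. If $m=0$, then $D$ is the product of $D_j$ and some
further cycles $G_i$, each of positive slack.
\end{proof}

\section{The number of children with the same solution}
\label{S:children}

Call a permutation of $V$ \emph{wide} if it has an even number of
cycles, all of length at least $n^{9/10}$. Given permutations $\sigma$
and $G$, an \emph{exit} of a cycle $S$ of $\sigma$ is a vertex $v\in S$
with $G(v)\notin S$. Let $\ex(\sigma,G)$ be the least number of exits
of a cycle of $\sigma$. The factor $\log n$ comes from the following
lemma.

\begin{Lemma}\label{L:step}
Let $\sigma$ be wide, and let $U\subseteq V$ omit at most $n^{3/5}$
vertices. Let $N$ be odd with $\ell/2\le N\le\ell+1$, and let $G$ be a
uniform $N$-cycle with support in $U$. Then
\[
\E\big[\ex(\sigma,G)\,\sh(\sigma G)\,\one\{\sigma G\text{ is wide}\}\big]
\ \ge\ c\,(\log n)\sh(\sigma).
\]
\end{Lemma}

\begin{proof}
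Write $G=(y_1\,y_2\cdots y_N)$, where the $y_i$ are drawn from $U$
without replacement, and let $Y$ be the set of the $y_i$. Let $g(y)$
be the least $i\ge1$ with $\sigma^{-i}(y)\in Y$. The length of a cycle
of $\sigma G$ that meets $Y$ is the sum of $g(y)$ over its points
$y\in Y$. Call $y\in Y$ \emph{long} if $g(y)\ge n/(20N)$, and put
$m_0=\lceil Nn^{-0.09}\rceil$. We show that the following hold except
with negligible probability.
\begin{enumerate}
\item[(i)] $\ex(\sigma,G)\ge N\sh(\sigma)/(10n)$.
\item[(ii)] At least half of the points of $Y$ are long.
\item[(iii)] In each cycle of $\sigma_YG$ with at least $m_0$ points,
at least a quarter of the points are long.
\end{enumerate}

At each draw at most $2n^{3/5}$ vertices are unavailable. Let $S$ be a
cycle of $\sigma$. Both $|S|$ and $n-|S|$ are at least $\sh(\sigma)$.
Given the earlier draws, the probability that $y_{2i-1}\in S$ and
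$y_{2i}\notin S$ is therefore at least $\sh(\sigma)/(3n)$. So the
number of exits of $S$ dominates a binomial variable of mean
$(N-1)\sh(\sigma)/(6n)\ge n^{1/3}$. Chernoff's bound gives (i).

For (ii), call $y_i$ \emph{close} if it is fewer than $n/(20N)$ steps
of $\sigma$ or of $\sigma^{-1}$ from an earlier draw. Given the earlier
draws, this has probability at most $1/9$. Except with negligible
probability, at most $N/4$ points are close. If $y$ is not long, then
either $y$ or its predecessor under $\sigma_Y$ is close. This gives
(ii).

For (iii), fix a set $Y$ that satisfies (ii). In a uniform permutation
of $Y$, the expected number of cycles with $m$ points, fewer than
$m/4$ of them long, is at most $e^{-m/8}$. This follows from
Hoeffding's bound for a uniform $m$-subset of $Y$. Given $Y$, the
permutation $\sigma_YG$ takes each value with probability at most
$1/(N-1)!$, which is $N$ times the uniform probability. Summing over
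$m\ge m_0$ gives (iii).

Let $\lambda=\sh(\sigma_YG)$, and suppose that (i)--(iii) hold and
$\lambda\ge m_0$. By (i), every cycle of $\sigma$ meets $Y$, and hence
so does every cycle of $\sigma G$. By \eqref{eq:return} and (iii),
\[
\sh(\sigma G)\ge\frac{\lambda n}{80N}\ge n^{9/10}.
\]
Since $G$ is even, $\sigma G$ is wide. Moreover
$\ex(\sigma,G)\sh(\sigma G)\ge\lambda\sh(\sigma)/800$. As
$\lambda\le n$ and the exceptions are negligible, it remains to prove
\begin{equation}\label{eq:harmonic}
\E\big[\lambda\one\{\lambda\ge m_0\}\big]\ge c\log n .
\end{equation}

By (i), except with negligible probability $Y$ meets each cycle of
$\sigma$ in at least $N^{3/5}$ points. Fix such a set $Y$. Then
$\sigma_Y$ has an even number of cycles, and $G$ is a uniform cycle on
$Y$. Also $m_0\ge N^{3/5}$ and $N$ is odd. Lemmas~\ref{L:product}(b)
and~\ref{L:noshort} now give $\P(\lambda\ge m\mid Y)\ge1/(6m)$ for
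$m_0\le m\le N/3$. Summing over $m$ proves \eqref{eq:harmonic}.
\end{proof}

We return to the cycles $G_1,\dots,G_k$ of a fixed system. Let
$\sigma_0$ be a uniform permutation of $V$, and put
$\sigma_j=\sigma_0D_j=\sigma_{j-1}G_j$. Define
\[
W_j=\one\{\sigma_0,\dots,\sigma_j\text{ are wide}\}
\prod_{i=1}^j\ex(\sigma_{i-1},G_i),\qquad W=W_k .
\]
A permutation $\gamma$ that fixes $Y_1\cup\dots\cup Y_j$ pointwise
commutes with $G_1,\dots,G_j$. So $W_j$ does not change when
$\sigma_0$ is replaced by $\gamma\sigma_0\gamma^{-1}$. This symmetry
lets us average over one step of the search while keeping the weight
of all earlier steps.

\begin{Thm}\label{T:weight}
We have $\E W\ge(c\log n)^k/(7n)$.
\end{Thm}

\begin{proof}
Let $U=V\setminus(Y_1\cup\dots\cup Y_{j-1})$, which omits at most
$k(\ell+1)\le n^{3/5}$ vertices. Let $\gamma$ be an independent uniform
permutation of $U$. Replacing $\sigma_0$ by $\gamma\sigma_0\gamma^{-1}$
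preserves its law and the value of $W_{j-1}$. On the remaining factors
of $W_j\sh(\sigma_j)$, it has the same effect as replacing $G_j$ by
$\gamma^{-1}G_j\gamma$. This is a uniform $|Y_j|$-cycle with support in
$U$. So Lemma~\ref{L:step} gives
\[
\E\big[W_j\sh(\sigma_j)\big]\ \ge\
c\,(\log n)\,\E\big[W_{j-1}\sh(\sigma_{j-1})\big].
\]
By Lemma~\ref{L:noshort}, $\E[W_0\sh(\sigma_0)]\ge1/7$. Finally
$\sh(\sigma_k)\le n$.
\end{proof}

The same symmetry shows that the weight $W$ does not favour tours.

\begin{Lemma}\label{L:notour}
If $D$ has a free run, then
\[
\E\big[W\one\{\sigma_0D\text{ is a tour}\}\big]\le3n^{-1/20}\,\E W .
\]
\end{Lemma}

\begin{proof}
Let $y_1,\dots,y_t$ be the run, let $Y$ be its set of vertices, and
put $G=(y_1\cdots y_t)$. Then $D=D'G$, where $D'$ fixes
$y_2,\dots,y_t$. Let $\gamma$ be an independent uniform permutation of
$y_2,\dots,y_t$. It fixes $R$ pointwise and commutes with $D'$.
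Conjugating $\sigma_0$ by $\gamma$, we see that the left side equals
\[
\E\big[W\one\{\sigma_0D'G'\text{ is a tour}\}\big],
\]
where $G'=\gamma^{-1}G\gamma$ is a uniform cycle on $Y$, independent
of $\sigma_0$.

If $\sigma_0D'G'$ is a tour, then $(\sigma_0D')_YG'$ is a $t$-cycle by
\eqref{eq:return}. By Lemma~\ref{L:product}(a), this has probability
at most $2\cyc(\sigma_0D')/t$ given $\sigma_0$. So the cases with
$\cyc(\sigma_0D')\le n^{1/20}$ contribute at most $2n^{-1/20}\E W$.
The permutation $\sigma_0D'$ is uniform, and therefore
$\E\,2^{\cyc(\sigma_0D')}=n+1$. Since $W\le n^k$, the other cases
contribute at most $n^k(n+1)2^{-n^{1/20}}$. By Theorem~\ref{T:weight},
this is less than $n^{-1/20}\E W$.
\end{proof}

\section{Proof of the lower bound}\label{S:proof}

Suppose that $M$ has a good skeleton. Identify the city $x(v)$ with
$v$, and put $\sigma_0=x^{-1}q$. Given $M$, this is a uniform
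permutation of $V$. The assignment $D$ corresponds to the permutation
$\sigma_0D$ of the cities.

Call a system \emph{active} if (C1)--(C3) hold and none of the
permutations $D$ counted in (C3) makes $\sigma_0D$ a tour.

\begin{Lemma}\label{L:count}
For either branching rule, $B_n$ is at least the sum of $W$ over all
active systems.
\end{Lemma}

\begin{proof}
Fix an active system with $W>0$. Then $\sigma_0$ has an even number of
cycles, and so does its product with any of the even permutations
$G_i$. Hence no $D$ with $s(D)\le k\eta$ gives a tour. By (C1), each of
$\sigma_0,\dots,\sigma_k$ is strictly cheaper than every tour. A node
with one of these solutions cannot be discarded.

Say that a node of depth $j$ \emph{follows} the system if its
prohibited arcs have the following properties.
\begin{enumerate}
\item They all start in $Y_1\cup\dots\cup Y_j$, and $\sigma_j$ uses
none of them.
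\item For each $i\le j$, they include $(v,\sigma_0(v))$ for some
$v\in Y_i$.
\end{enumerate}
The root follows the system. At a node of depth $j$ that follows it,
$\sigma_j$ is feasible, since it is wide and so has no fixed point. If
$\sigma_0D$ is feasible there, then $D$ moves a vertex in each of
$Y_1,\dots,Y_j$. By (C2), the solution of the node is $\sigma_j$.

Suppose that $j<k$, and let $S$ be the subtour chosen at this node.
Let $v$ be an exit of $S$ with respect to $G_{j+1}$. Then
$v\in Y_{j+1}$, and
\[
\sigma_{j+1}(v)=\sigma_j(G_{j+1}(v))\notin S .
\]
Under either rule, the new prohibited arcs of the child for $v$ lead
from $v$ into $S$, and they include
$(v,\sigma_j(v))=(v,\sigma_0(v))$. Also $\sigma_{j+1}$ agrees with
$\sigma_j$ on $Y_1\cup\dots\cup Y_j$. So this child follows the
system. There are at least $\ex(\sigma_j,G_{j+1})$ such children,
whichever subtour was chosen.

Thus the algorithm branches at $W$ or more nodes of depth $k$ for
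which the solutions along the path from the root are
$\sigma_0,\dots,\sigma_k$. This sequence determines $G_1,\dots,G_k$,
and hence the system. So different systems give different nodes.
\end{proof}

We can now prove the main result.

\medskip
\noindent
{\bf Theorem \ref{T:main}.}
\emph{For uniform or exponential costs, and for either rule,
$\E B_n\ge n^{c\log\log n}$.}

\begin{proof}
Fix a good skeleton, a system, and a matrix $M$ with this skeleton for
which (C1)--(C3) hold. Since $\varepsilon\le1/50$, we have
$3n^{-1/20}(2e)^k\le1/2$. Lemma~\ref{L:notour} and
Theorem~\ref{T:weight} give
\[
\E\big[W\one\{\text{the system is active}\}\bigm| M\big]
\ \ge\ \frac12\,\E W\ \ge\ \frac{(c\log n)^k}{14n}.
\]
We combine this with Theorem~\ref{T:good}, Lemma~\ref{L:systems},
Theorem~\ref{T:cheap} and Lemma~\ref{L:count}, and obtain
\[
\E B_n\ \ge\ n^{-C}\cdot\Big(\frac{\delta n\ell}2\Big)^k\cdot
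\frac12\Big(\frac\eta2\Big)^k\cdot\frac{(c\log n)^k}{14n}.
\]
Here $n\ell\eta\ge c(\log n)^{-3/4}$. Therefore
\[
\E B_n\ \ge\ n^{-C}\big(c(\log n)^{1/4}\big)^k
=n^{(\varepsilon/4-o(1))\log\log n}.\qedhere
\]
\end{proof}

\section{Further remarks}\label{S:remarks}

For the rule of Bellmore and Malone, the nodes counted in
Lemma~\ref{L:count} are distinct as subproblems, and not only as nodes
of the tree. The prohibited set of such a node is a union of sets
$\{v_j\}\times S_j$ with distinct $v_j$, so it determines the pairs
$(v_j,S_j)$. The sets $S_j$ are distinct as well, because a set on
which the rule has branched cannot be a subtour further down. Given
two of the counted nodes, let $S$ be the subtour chosen at their last
common ancestor. The two nodes pair $S$ with different cities, and so
their prohibited sets differ.

The proof locates the large search trees on rare instances. It gives
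no superpolynomial lower bound that holds with high probability. We
also do not know whether $\log n\log\log n$ is the true order of
$\log\E B_n$ when a shortest subtour is always chosen.

Finally, both rules have versions in which the children partition the
feasible set. For (ES), the $r$th child is also required to use the
first $r-1$ arcs of the subtour. This version is credited in \cite{BT}
to several authors, among them Bellmore and Malone. For (BM), a
partitioning version was given by Garfinkel \cite{Ga}. In these
versions two children never have the same solution, so the factor
$\log n$ of Lemma~\ref{L:step} is lost. Their expected running time
is not decided by our argument.

\end{document}
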